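\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Conformal simplices and global rigidity in all dimensions]
{Conformal simplices and global rigidity of sphere packings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the dual characterization of conformal tetrahedra, due to He, Hu and Lei, to conformal $n$-simplices in constant curvature spaces for every $n\ge3$. We then prove that Euclidean and (ideal) hyperbolic sphere packings on triangulated $n$-manifolds are globally rigid under an explicit Delaunay condition. For every $n\ge4$ the constant in this condition is optimal, so the Cooper--Rivin rigidity conjecture, true for $n=3$, is false in all higher dimensions. Finally, for $n\ge4$ a single conformal $n$-simplex is determined by its solid angles in Euclidean geometry, but not in hyperbolic, ideal hyperbolic or spherical geometry.
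\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A circle packing on a closed triangulated surface, in Euclidean or hyperbolic background geometry, is determined by its cone angles up to the obvious scaling \cite{Th}. Cooper and Rivin \cite{CR} replaced circles by spheres and cone angles by total solid angles on triangulated $3$-manifolds. Local rigidity in this setting is proved in \cite{CR,Ri,G1,G2}. Global rigidity was conjectured in \cite{CR} and proved by Xu \cite{Xu}. For recent local results on intersecting spheres, also in dimension three, see \cite{HXZ}.

He, Hu and Lei \cite{HHL} proved that a tetrahedron in a constant curvature space is conformal exactly when its dual is; an equivalent Euclidean statement is due to Katsuura \cite{Ka}. They deduced that a conformal tetrahedron is determined by its solid angles, in spherical geometry as well, and they extended Xu's theorem to ideal hyperbolic packings. With a view to higher dimensions they also described the admissible radii of a conformal $n$-simplex, but they noted that their dual characterization does not carry over to $n\ge4$ \cite[Remark 1.2]{HHL}. We know of no earlier rigidity theorem or counterexample for the solid angle curvature in those dimensions.

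In this paper we find the form of the dual characterization that holds for all $n$, and we determine how much of the rigidity theory survives. The variational proofs on $3$-manifolds rest on the identity $\partial\alpha_i/\partial r_j=\partial\alpha_j/\partial r_i$ for solid angles, which comes from the three-dimensional Schl\"afli formula. We use instead a volume comparison for vertex links.

\subsection{Main results}
Throughout, $n\ge3$ and $\kappa\in\{-1,0,1\}$ is the curvature of the background space. A non-degenerate $n$-simplex is \emph{conformal} if its vertices are the centers of mutually externally tangent spheres, of radii $r_i$ say. Its edge lengths are then $r_i+r_j$. For $\kappa=-1$ we allow ideal vertices, which carry horospheres and have $r_i=\infty$; if one occurs we speak of the \emph{ideal hyperbolic} case. We use the coordinates
\[
b_i=\coth r_i\ge1\ \ (\kappa=-1),\qquad b_i=1/r_i>0\ \ (\kappa=0),\qquad b_i=\cot r_i\ \ (\kappa=1).
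\]
For $\kappa=1$ we require $r_i+r_j<\pi$, that is, $b_i+b_j>0$, for $i\ne j$. For a simplex put
\begin{equation}\label{defQ}
B=\sum_i b_i,\qquad Y_i=B-(n-1)b_i,\qquad Q=B^2-(n-1)\sum_i b_i^2-2(n-1)\kappa .
\end{equation}
A conformal simplex with these radii exists if and only if $Q>0$; see \cite[Theorem 1.13]{HHL} or Lemma \ref{gram}.

\subsubsection{Dual characterization of conformal $n$-simplices}
Let $\theta_{ij}$ be the dihedral angle between the facets opposite to the vertices $i$ and $j$. The dual simplex is spanned by the outward unit normals of the facets, and its edge lengths are $\ell^*_{ij}=\pi-\theta_{ij}$.

\begin{theorem}\label{dual}
A non-degenerate hyperbolic $($Euclidean, spherical, ideal hyperbolic, resp.$)$ $n$-simplex is conformal if and only if there are numbers $r_i^*\in(0,\pi)$ such that
\begin{equation}\label{dualeq}
\cos\ell^*_{ij}=\cos r_i^*\cos r_j^*-\frac{1}{n-2}\sin r_i^*\sin r_j^*\qquad\text{for all } i\ne j.
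\end{equation}
For a conformal simplex one can take $\cot r_i^*=Y_i/\sqrt{(n-2)Q}$.
\end{theorem}

\begin{remark}
Condition \eqref{dualeq} says that the dual vertices carry spheres which meet pairwise at the angle $\arccos\frac1{n-2}$. For $n=3$ we have $Y_i+Y_j=2(b_k+b_l)>0$, where $k,l$ are the other two vertices. So $r_i^*+r_j^*<\pi$, and \eqref{dualeq} becomes $\ell_{ij}^*=r_i^*+r_j^*$. This is \cite[Theorem 1.1]{HHL}.
\end{remark}

\subsubsection{Global rigidity of sphere packings on $n$-manifolds}
Let $M$ be a compact connected $n$-manifold, possibly with boundary, with a simplicial triangulation $\mathcal T$ and vertex set $V$. A \emph{sphere packing} is a choice of radii $r=(r_i)_{i\in V}$ with $Q>0$ on every $n$-simplex $t$. Let $\alpha_i^t$ be the solid angle of $t$ at $i$, which is $0$ at an ideal vertex, and let $\omega$ be the volume of $\mathbb S^{n-1}$. The \emph{combinatorial scalar curvature} is
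\[
K_i(r)=\omega-\sum_{t\ni i}\alpha_i^t,
\]
with $\omega/2$ in place of $\omega$ at boundary vertices.

\begin{definition}
A sphere packing is \emph{Delaunay} if
\begin{equation}\label{del}
(n-2)(b_k+b_l)\le 2\sum_{j\in F}b_j
\end{equation}
for every $(n-1)$-simplex $F$. Here $F\cup\{k\}$ and $F\cup\{l\}$ are the $n$-simplices containing $F$, and $k=l$ if $F\subset\partial M$.
\end{definition}

These inequalities are linear in $b$, and packings with equal radii less than $\pi/2$ satisfy them strictly on every triangulation. For $\kappa\le0$ they imply $Q>0$ (Proposition \ref{auto}), so the Delaunay packings form a convex polyhedral set with non-empty interior. In the next theorem only one of the two packings has to be Delaunay.

\begin{theorem}\label{compare}
Let $\kappa\le0$. Let $r$ be a Delaunay sphere packing on $(M,\mathcal T)$, and let $r'$ be any sphere packing with $K_i(r')\le K_i(r)$ for all $i\in V$.
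\begin{enumerate}
\item If $\kappa=0$, then $r'$ is a constant multiple of $r$.
\item If $\kappa=-1$, then $r_i'\le r_i$ for all $i\in V$. Both packings may have ideal vertices.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rigid}
In every dimension $n\ge3$, a Euclidean Delaunay packing is determined up to scaling by its curvature among all Euclidean packings. Two Delaunay packings with $\kappa=-1$, ideal or not, that have the same curvature are equal.
\end{corollary}

For $n=3$ the Delaunay condition is not needed \cite{Xu,HHL}. For $n\ge4$ it cannot be removed, and its constant cannot be enlarged.

\begin{theorem}\label{sharp}
Let $n\ge4$ and $c>2$, and let $\mathcal T$ be the boundary of the $(n+1)$-dimensional cross-polytope. There are two different hyperbolic $($Euclidean, spherical, ideal hyperbolic, resp.$)$ sphere packings on $\mathcal T$, not proportional to each other, which have the same curvature and satisfy \eqref{del} with $c$ in place of the factor $2$ on the right. Such pairs accumulate at a sphere packing, so local rigidity fails as well.
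\end{theorem}

\begin{remark}
Corollary \ref{rigid} has no spherical counterpart. The M\"obius deformations in \cite[Example 1.10]{HHL} start from a packing with equal radii, so the small ones remain Delaunay.
\end{remark}

\subsubsection{Global rigidity of sphere packings on an $n$-simplex}
By \cite[Corollary 1.8]{HHL}, a conformal tetrahedron is determined by its solid angles in all four geometries. Exactly one of these four statements extends to higher dimensions.

\begin{theorem}\label{simplex}
\begin{enumerate}
\item For every $n\ge3$, a conformal Euclidean $n$-simplex is determined up to scaling by the ratios of its solid angles.
\item For every $n\ge4$, there are two non-congruent conformal hyperbolic $($spherical, ideal hyperbolic, resp.$)$ $n$-simplices with the same solid angles.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{bary}
Let $n\ge4$. On the barycentric subdivision of any triangulated compact $n$-manifold, hyperbolic $($spherical, ideal hyperbolic, resp.$)$ sphere packings are not determined by their curvature.
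\end{corollary}

We do not know whether Euclidean rigidity fails on some triangulation of \emph{every} $n$-manifold with $n\ge4$. Theorem \ref{sharp} shows this only for $\mathbb S^n$.

\medskip
\textbf{Organization.} Section \ref{s2} computes Gram matrices and solid angles. Theorem \ref{dual} is proved in Section \ref{s3}, Theorem \ref{compare} and Corollary \ref{rigid} in Section \ref{s4}, and Theorem \ref{sharp} in Section \ref{s5}. Theorem \ref{simplex} and Corollary \ref{bary} are proved in Section \ref{s6}.

\section{Preliminaries}\label{s2}

Vectors are columns, and $\one=(1,\dots,1)^T$. From \eqref{defQ},
\begin{equation}\label{sums}
\sum_iY_i=2B,\qquad Y\cdot b=Q+2(n-1)\kappa .
\end{equation}
If $F$ is the facet opposite to the vertex $l$, then completing the square in $b_l$ gives
\begin{equation}\label{facet}
Y_l=\sum_{j\in F}b_j-(n-2)b_l,\qquad (n-2)Q=(n-1)Q_F-Y_l^2,
\end{equation}
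where $Q_F=(\sum_{j\in F}b_j)^2-(n-2)\sum_{j\in F}b_j^2-2(n-2)\kappa$. In particular, \eqref{del} reads $Y_k+Y_l\ge0$, each term being computed in its own simplex.

\subsection{Gram matrix of conformal $n$-simplices}
Consider the $(n+1)\times(n+1)$ matrices
\[
C=2I-\one\one^T,\qquad C^*=(n-1)I-\one\one^T=2(n-1)C^{-1}.
\]
The matrix $C$ has $n$ positive eigenvalues and one negative eigenvalue, and $\det C=-2^n(n-1)$. This pair of matrices is classical in the theory of Descartes configurations, where the angle $\arccos\frac1{n-2}$ also appears; see \cite{Ma,GL}. We have
\begin{equation}\label{Cb}
C^*b=-Y,\qquad \kappa+b^TC^{-1}b=-\frac{Q}{2(n-1)}.
\end{equation}

For $\kappa=1$ we use the unit sphere in $\R^{n+1}$, and for $\kappa=-1$ the hyperboloid in $\R^{n,1}$. To a sphere with center $v_i$ and radius $r_i$ we attach the vector $w_i=v_i/\sin r_i$ or $w_i=v_i/\sinh r_i$, respectively. To a horosphere we attach the null vector $w_i$ for which it is $\{x:\langle x,w_i\rangle=-1\}$. Then $\langle w_i,w_i\rangle=1+\kappa b_i^2$, and external tangency means $\langle w_i,w_j\rangle=\kappa b_ib_j-1$. So a simplex is conformal with parameter $b$ if and only if positive multiples of its vertices have the Gram matrix
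\begin{equation}\label{G}
G=C+\kappa bb^T .
\end{equation}

For $\kappa=0$, let $e_i$ be the standard basis of $\R^{n+1}$. The points $r_ie_i$ lie in the affine hyperplane $\{\xi:b\cdot\xi=1\}$, and
\[
(r_ie_i-r_je_j)^TC(r_ie_i-r_je_j)=(r_i+r_j)^2 .
\]
So the conformal simplex exists if and only if $C$ is positive definite on $b^\perp$. It is then $\{\xi:b\cdot\xi=1,\ \xi_i\ge0\}$ with the metric $C$.

\begin{lemma}\label{gram}
A conformal simplex with parameter $b$ exists if and only if $Q>0$. In that case, positive multiples of its outward normals have the Gram matrix $C^*+YY^T/Q$.
\end{lemma}

\begin{proof}
Let $\kappa=\pm1$. By \eqref{Cb}, $\det G=\kappa2^{n-1}Q$. For $\kappa=1$, $G$ has at least $n$ positive eigenvalues, so it is positive definite if and only if $Q>0$. For $\kappa=-1$, $G$ has at least one negative and at least $n-1$ positive eigenvalues, so it has signature $(n,1)$ if and only if $Q>0$. The vectors realizing $G$ are then non-spacelike with negative pairwise products, and hence lie in the same half of the closed light cone.

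The outward normals are negative multiples of the basis dual to $(w_i)$. That basis has the Gram matrix
\begin{equation}\label{inv}
C^{-1}-\frac{C^{-1}bb^TC^{-1}}{\kappa+b^TC^{-1}b}=\frac{1}{2(n-1)}\Big(C^*+\frac{YY^T}{Q}\Big),
\end{equation}
since the left side is $G^{-1}$ by the Sherman--Morrison formula.

Let $\kappa=0$. The space $b^\perp$ is the $C$-orthogonal complement of $C^{-1}b$. So it is positive definite if and only if $b^TC^{-1}b<0$, that is, $Q>0$. The gradient of the coordinate $\xi_i$ is the $C$-orthogonal projection of $C^{-1}e_i$ to $b^\perp$. These gradients are inward normals, and their Gram matrix is again \eqref{inv}.
\end{proof}

\subsection{Solid angles of conformal $n$-simplices}
Let $N=2(\one\one^T-I)$, of size $n\times n$, and put
\[
q(y,y')=y^TN^{-1}y',\qquad q(y)=q(y,y)=\frac12\Big(\frac{(\sum_j y_j)^2}{n-1}-\sum_jy_j^2\Big).
\]
The form $q$ has one positive and $n-1$ negative eigenvalues. For a vertex $i$ that is not ideal, and $j\neq i$, put
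\[
s_i=b_i^2+\kappa>0,\qquad y_{ij}=\frac{b_i+b_j}{\sqrt{s_i}},\qquad x_{ij}=\frac1{y_{ij}} .
\]

\begin{lemma}\label{solid}
Let $y=(y_{ij})_{j\ne i}$, $W=N^{-1}y$ and $x_i=(x_{ij})_{j\ne i}$. Then
\begin{equation}\label{qW}
q(y)-1=\frac{Q}{2(n-1)s_i},\qquad W_j=\frac{Y_j}{2(n-1)\sqrt{s_i}} .
\end{equation}
There are constants $c_n,c_n'>0$ such that the solid angle at $i$ is
\begin{align}
\alpha_i=\alpha(y)&:=c_n\sqrt{q(y)-1}\int_{\R^n_+}e^{\mu^TN\mu-(y\cdot\mu)^2}\,d\mu \label{a1}\\
&\phantom{:}=c_n'\sqrt{Q/s_i}\;J(x_i)\prod_{j\ne i}x_{ij},\label{a2}
\end{align}
where $J(x)=\int_{\R^n_+}\exp\big(2\sum_{j\ne k}x_jx_k\mu_j\mu_k-(\sum_j\mu_j)^2\big)\,d\mu$.
\end{lemma}

\begin{proof}
The identities \eqref{qW} follow by substitution, using $N^{-1}=\frac12\big(\frac{\one\one^T}{n-1}-I\big)$ and $\sum_{j\ne i}(b_i+b_j)=B+(n-1)b_i$.

The tangent cone at $i$ is spanned by the projections of the $w_j$ to $w_i^\perp$ if $\kappa=\pm1$, and by the edge vectors $(v_j-v_i)/r_j$ if $\kappa=0$. By \eqref{G}, or by the law of cosines, these vectors have the Gram matrix $yy^T-N$. Its determinant is $2^n(n-1)(q(y)-1)$. The integral of $e^{-|z|^2}$ over a cone of solid angle $\alpha$ is $\alpha\,\Gamma(n/2)/2$, which gives \eqref{a1}. Substituting $x_{ij}\mu_j$ for $\mu_j$ gives \eqref{a2}.
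\end{proof}

Geometrically, the link of $i$ has edge lengths $\gamma_{jk}$ with $\sin^2(\gamma_{jk}/2)=x_{ij}x_{ik}$. This is spherical vertex scaling, which is studied on surfaces in \cite{IPW}.

\begin{lemma}\label{vanish}
Let $b$ tend, through parameters with $Q>0$, to a point where $Q=0$, $s_i>0$, all $y_{ij}>0$, and $Y_j<0$ for some $j\ne i$. Then $\alpha_i\to0$.
\end{lemma}

\begin{proof}
In the limit $yy^T-N$ is positive semidefinite. A vector $\mu$ in its kernel satisfies $N\mu=(y\cdot\mu)y$, so it is a multiple of $W$. Now $W$ has a negative entry, while $\sum_jW_j=\sum_jy_j/(2(n-1))>0$. Hence the kernel meets the closed positive orthant only at $0$. So the integral in \eqref{a1} stays bounded, and the factor in front of it tends to $0$.
\end{proof}

\section{Dual characterization of conformal $n$-simplices}\label{s3}

\begin{proof}[Proof of Theorem \ref{dual}]
Let $G^*$ be the Gram matrix of the outward unit normals, with off-diagonal entries $\cos\ell^*_{ij}$. Put $u_i=\sqrt{n-2}\cot r_i^*$. Then \eqref{dualeq} is equivalent to
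\begin{equation}\label{DGD}
G^*=D(C^*+uu^T)D
\end{equation}
for a positive diagonal matrix $D$, whose entries are necessarily $\sin r_i^*/\sqrt{n-2}$.

$(\Rightarrow)$ By Lemma \ref{gram}, \eqref{DGD} holds with $u=Y/\sqrt Q$.

$(\Leftarrow)$ Assume \eqref{DGD}. If $\kappa=\pm1$, then $G^*$ is invertible, and the vertices are negative multiples of the basis dual to the normals. So positive multiples $w_i$ of the vertices have the Gram matrix
\[
2(n-1)(C^*+uu^T)^{-1}=C-\frac{Cuu^TC}{2(n-1)+u^TCu}=C+\varepsilon bb^T
\]
for some $\varepsilon=\pm1$ and some $b\in\R^{n+1}$, determined up to sign. By \eqref{G}, it remains to show that $\varepsilon=\kappa$ and that $b$ or $-b$ lies in the allowed range.

(Hyperbolic and ideal hyperbolic cases.) From $1+\varepsilon b_i^2=\langle w_i,w_i\rangle\le0$ we get $\varepsilon=-1$ and $|b_i|\ge1$. From $-1-b_ib_j=\langle w_i,w_j\rangle<0$ we then see that all $b_i$ have the same sign. So we may assume $b_i\ge1$ for all $i$.

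(Spherical case.) The matrix $C+\varepsilon bb^T$ is positive definite and $C$ is not, so $\varepsilon=1$. Its $3\times3$ principal minors $4(b_ib_j+b_ib_k+b_jb_k-1)$ are positive. Hence $(b_i+b_j)(b_i+b_k)>0$ for distinct $i,j,k$. So all the sums $b_i+b_j$ have the same sign, which we may take to be positive.

(Euclidean case.) The outward normals satisfy a linear relation with positive coefficients. So $(C^*+uu^T)b=0$ for some positive vector $b$. By \eqref{Cb} this says $Y=(u\cdot b)u$, and $Y\ne0$ because $C^*$ is invertible. Thus $Q=Y\cdot b=(u\cdot b)^2>0$ and $uu^T=YY^T/Q$. By Lemma \ref{gram}, the given simplex has the same dihedral angles as the conformal simplex with parameter $b$. The two are therefore similar, and the given simplex is conformal.
\end{proof}

\section{Global rigidity of Delaunay sphere packings on $n$-manifolds}\label{s4}

We first describe the set of Delaunay packings. The analogous fact for vertex scaling on surfaces can be found in \cite{Sp}.

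\begin{prop}\label{auto}
Let $\kappa\le0$. If the radii satisfy \eqref{del} for all $F$, then $Q>0$ on every $n$-simplex.
\end{prop}

\begin{proof}
Among the $n$-simplices with the smallest $Q$, choose one with the smallest $B$. Suppose that $Y_l<0$ for one of its vertices. By \eqref{del} the opposite facet is interior, and the simplex on its other side has $Y_k\ge-Y_l>0$. By \eqref{facet} that simplex has no larger $Q$ and has $b_k<b_l$, contrary to our choice. So all $Y_l\ge0$, and \eqref{sums} gives $Q>0$.
\end{proof}

\begin{remark}
For $\kappa=0$, \eqref{del} is the usual local weighted Delaunay condition (see \cite{G3}). Indeed, the point $\xi=Y/Q$ has the same power with respect to all $n+1$ spheres. Its signed distance to the facet opposite to $l$ is $Y_l\sqrt{2/(QQ_F)}$, which by \eqref{facet} is an odd increasing function of $Y_l$.
\end{remark}

The key step is the following volume comparison. Let $\Lambda$ be the link of a vertex of $\mathcal T$. It is connected, and each of its $(n-2)$-simplices lies in one or two $(n-1)$-simplices. A positive function $y$ on its vertices is \emph{admissible} if $q(y_\sigma)>1$ for the restriction $y_\sigma$ to every $(n-1)$-simplex $\sigma$. We then put
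\[
\operatorname{Vol}(y)=\sum_\sigma\alpha(y_\sigma),\qquad W^\sigma=N^{-1}y_\sigma .
\]
We call $y$ \emph{Delaunay} if $W^\sigma_k+W^{\sigma'}_l\ge0$ whenever $\sigma\setminus\{k\}=\sigma'\setminus\{l\}$ and $\sigma\neq\sigma'$, and $W^\sigma_k\ge0$ whenever $\sigma\setminus\{k\}$ is a boundary face. By \eqref{qW}, a Delaunay packing induces an admissible Delaunay function on the link of each non-ideal vertex.

\begin{lemma}\label{key}
Let $y$ and $y'$ be admissible functions on $\Lambda$ with $y\le y'$, and let $y$ be Delaunay. Then $\operatorname{Vol}(y')\le\operatorname{Vol}(y)$, with equality only if $y'=y$.
\end{lemma}

\begin{proof}
The proof is a calibration argument. The integral \eqref{a1} is a weighted volume of the graph of $\mu\mapsto y\cdot\mu$ in a Minkowski space, and we use the normal field of the foliation by the graphs of the multiples of this function. In the first two steps we fix $\sigma$ and drop it from the notation.

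\smallskip\noindent\textbf{Step 1: a flux identity.} Write $q=q(y)$ and $a=y\cdot\mu$. Consider the cone
\[
P=\{(\mu,h)\in\R^n\times\R:\ \mu_j\ge0,\ y\cdot\mu\le h\le y'\cdot\mu\}
\]
and the vector fields
\[
Z=(hW,\,a),\qquad \Xi=-\frac{e^{\mu^TN\mu-h^2}}{\sqrt{qh^2-a^2}}\,Z .
\]
Clearly $\operatorname{div}Z=0$. Since $NW=y$ and $y\cdot W=q$, the derivatives along $Z$ are
\[
Z(h)=a,\qquad Z(a)=qh,\qquad Z(\mu^TN\mu)=2ha .
\]
So $Z$ annihilates both $\mu^TN\mu-h^2$ and $qh^2-a^2$, and $\operatorname{div}\Xi=0$.

On $P$ we have $qh^2-a^2\ge(q-1)h^2$, and $h$ is comparable to $|\mu|$. Also $h^2-\mu^TN\mu\ge\mu^T(yy^T-N)\mu$, which is positive definite because $q>1$. Hence $\Xi$ is smooth and bounded on $P\setminus\{0\}$ and has Gaussian decay, so the divergence theorem applies.

Put $\lambda=\lambda(\mu)=(y'\cdot\mu)/(y\cdot\mu)\ge1$. The upward flux of $\Xi$ through the top $h=y'\cdot\mu$ is
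\[
U=\int_{\R^n_+}\frac{\lambda\,q(y,y')-1}{\sqrt{\lambda^2q-1}}\;e^{\mu^TN\mu-(y'\cdot\mu)^2}\,d\mu .
\]
The same formula with $y'=y$ shows that the upward flux through the bottom is $\alpha(y)/c_n$. The outward flux through the side $\mu_j=0$ is
\begin{equation}\label{side}
S_j=\int_{P\cap\{\mu_j=0\}}\frac{hW_j}{\sqrt{qh^2-a^2}}\;e^{\mu^TN\mu-h^2}\,dh\prod_{k\ne j}d\mu_k .
\end{equation}
Therefore
\begin{equation}\label{flux}
U=\alpha(y)/c_n-\sum_jS_j .
\end{equation}

\smallskip\noindent\textbf{Step 2: the top.} The vectors $y$ and $y'$ lie in the same component of $\{q>0\}$, because $q(\one)$, $q(y,\one)$ and $q(y',\one)$ are positive. The reverse Cauchy--Schwarz inequality gives $q(y,y')\ge\sqrt{q(y)q(y')}$, with equality only for proportional vectors. For $X,X'\ge1$ we have
\[
(XX'-1)^2-(X^2-1)(X'^2-1)=(X-X')^2\ge0 .
\]
Taking $X=\lambda\sqrt q$ and $X'=\sqrt{q(y')}$, we get
\[
\lambda\,q(y,y')-1\ge\sqrt{\lambda^2q-1}\,\sqrt{q(y')-1}.
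\]
So $U\ge\alpha(y')/c_n$, with equality only if $y'$ is proportional to $y$ on $\sigma$. Summing \eqref{flux} over $\sigma$ gives
\begin{equation}\label{total}
\operatorname{Vol}(y')\le\operatorname{Vol}(y)-c_n\sum_\sigma\sum_{j\in\sigma}S^\sigma_j .
\end{equation}

\smallskip\noindent\textbf{Step 3: the sides.} Let $f=\sigma\setminus\{j\}$. Completing the square in $y_j$ gives
\[
q(y_\sigma)=q_f-\frac{2(n-1)}{n-2}(W_j^\sigma)^2,\qquad
q_f=\frac12\Big(\frac{(\sum_{k\in f}y_k)^2}{n-2}-\sum_{k\in f}y_k^2\Big).
\]
The domain of integration in \eqref{side}, the function $a$ on it, and the exponential factor depend only on the restrictions of $y$ and $y'$ to $f$. Given these data, the integrand is an odd, strictly increasing function of $W_j^\sigma$.

So at an interior face the sum $S_k^\sigma+S_l^{\sigma'}$ is non-negative, because $W_k^\sigma+W_l^{\sigma'}\ge0$. At a boundary face $S_k^\sigma\ge0$. In either case the contribution is positive if the Delaunay inequality at $f$ is strict and $y'>y$ on $f$. Now \eqref{total} gives $\operatorname{Vol}(y')\le\operatorname{Vol}(y)$.

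Suppose that equality holds. By Step 2 and the connectedness of $\Lambda$, we have $y'=\lambda y$ for a constant $\lambda\ge1$. Since $\sum_{j\in\sigma}W_j^\sigma>0$ for every $\sigma$, the Delaunay inequality is strict at some face. If $\lambda>1$, that face makes a positive contribution to the sum in \eqref{total}, a contradiction. So $y'=y$.
\end{proof}

The rest is the maximum principle argument that is familiar from circle packings \cite{Th,BS}.

\begin{proof}[Proof of Theorem \ref{compare}]
The hypothesis says that the total solid angle of $r'$ at each vertex is at least that of $r$.

(Euclidean case.) Rescale $r'$ so that $b'\ge b$, with equality at some vertex. Let $i$ be any vertex with $b_i'=b_i$. On its link,
\[
y'_{ij}=1+b_j'/b_i\ge1+b_j/b_i=y_{ij}.
\]
Lemma \ref{key} and the hypothesis force $y_{ij}'=y_{ij}$, so $b_j'=b_j$ for all neighbors $j$ of $i$. As $M$ is connected, $b'=b$.

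(Hyperbolic and ideal hyperbolic cases.) Suppose that $\lambda=\max_jb_j/b_j'>1$, and let the maximum be attained at $i$. Then $b_i>1$, so the total solid angle of $r$ at $i$ is positive. Hence so is that of $r'$, and $b_i'>1$. On the link of $i$,
\[
y'_{ij}=\frac{\lambda b_i'+\lambda b_j'}{\sqrt{b_i^2-\lambda^2}}>\frac{b_i+b_j}{\sqrt{b_i^2-1}}=y_{ij}.
\]
By Lemma \ref{key}, $K_i(r')>K_i(r)$, a contradiction. So $b\le b'$, that is, $r'\le r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
For $\kappa=0$ apply Theorem \ref{compare}(1). For $\kappa=-1$ apply Theorem \ref{compare}(2) in both directions.
\end{proof}

\section{Optimality of the Delaunay condition}\label{s5}

In dimension three, a degenerating Euclidean or hyperbolic conformal tetrahedron has one solid angle tending to $2\pi$ \cite{G2,Xu}. For $n\ge4$ two of the numbers $Y_j$ can be negative at once, and then Lemma \ref{vanish} makes all solid angles tend to $0$. This is the source of the counterexamples.

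\begin{proof}[Proof of Theorem \ref{sharp}]
The vertices of $\mathcal T$ are $0^\pm,1^\pm,\dots,n^\pm$, and an $n$-simplex contains one vertex from each pair. Let $p=1$ in the ideal hyperbolic case and $p=2$ otherwise. For $j\ge1$ give both vertices $j^\pm$ the value $b_j$, where
\[
b_1=L+A,\qquad b_2=\dots=b_{n-2}=L,\qquad b_{n-1}=b_n=p .
\]
Here $A$ is large and $L$ is chosen as follows. Put $S=\sum_{j\ge1}b_j=(n-2)L+A+2p$. For a facet $F$ with these $n$ values,
\[
Q_F=4(n-2)pL+(A+2p)^2-(n-2)(A^2+2p^2+2\kappa).
\]
Define $L$ by $Q_F=1/(n-1)$. Then
\[
L=\frac{n-3}{4(n-2)p}A^2+O(A).
\]
Since $n\ge4$, we have $L\to\infty$ and $A/L\to0$ as $A\to\infty$.

Consider the simplex with parameter $(z,b_1,\dots,b_n)$. By \eqref{facet},
\[
(n-2)Q=1-\big(S-(n-2)z\big)^2 .
\]
So $Q>0$ exactly for $z$ in the open interval $\mathcal I$ with endpoints $(S\pm1)/(n-2)$. At these endpoints
\[
Y_1=z+S-(n-1)b_1=\frac{(n-1)\big(2p-(n-3)A\big)\pm1}{n-2}<0
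\]
for large $A$. By Lemma \ref{vanish}, the solid angle $\alpha_0(z)$ at the first vertex tends to $0$ at both ends of $\mathcal I$. It is positive and continuous, so it has a maximum at some $z_0\in\mathcal I$. Every neighborhood of $z_0$ therefore contains points $z\ne z'$ with $\alpha_0(z)=\alpha_0(z')$.

Let $r$ be the packing with the values $z$ at $0^+$ and $z'$ at $0^-$. Let $r'$ be the packing with these two values interchanged. The packings differ at $0^\pm$ and agree elsewhere, so they are not proportional. At $0^\pm$ their total solid angles are $2^n\alpha_0(z)=2^n\alpha_0(z')$. At every other vertex their total solid angles agree, because the automorphism exchanging $0^+$ and $0^-$ fixes that vertex. Hence $K(r)=K(r')$. As $z,z'\to z_0$, both packings tend to the packing with the value $z_0$ at $0^\pm$.

Finally, the values at $0^\pm,\dots,(n-2)^\pm$ are $(1+o(1))L$ as $A\to\infty$, and the others are $o(L)$. Each $(n-1)$-simplex $F$ contains at least $n-2$ vertices of the first kind. Thus
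\[
\sum_{j\in F}b_j\ge(n-2)(1-o(1))L,\qquad b_k+b_l\le(2+o(1))L .
\]
So $(n-2)(b_k+b_l)\le c\sum_{j\in F}b_j$ for all $F$ once $A$ is large.
\end{proof}

\section{Global rigidity of sphere packings on an $n$-simplex}\label{s6}

\begin{proof}[Proof of Theorem \ref{simplex}(1)]
For $\kappa=0$ we have $x_{ij}=b_i/(b_i+b_j)$, and $x_{ik}/\sqrt{s_i}=1/(b_i+b_k)$ is symmetric in $i$ and $k$. So \eqref{a2} gives
\begin{equation}\label{ratio}
\frac{\alpha_k}{\alpha_i}=\frac{J(x_k)}{J(x_i)}\prod_{j\ne i,k}\frac{x_{kj}}{x_{ij}} .
\end{equation}
Let $b$ and $b'$ be non-proportional parameters. Choose $i$ with $b_i'/b_i$ largest and $k$ with $b_k'/b_k$ smallest. Then $x'_{ij}\ge x_{ij}$ for all $j\neq i$, strictly for $j=k$, and $x'_{kj}\le x_{kj}$ for all $j\neq k$. Since $J$ is strictly increasing in each variable, \eqref{ratio} gives $\alpha_k'/\alpha_i'<\alpha_k/\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}(2)]
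We use the parameters $b=(\xi,\xi,\eta,\dots,\eta)$, with $n-1\ge3$ entries $\eta$. Different pairs $(\xi,\eta)$ give non-congruent simplices. There are two solid angles, $\alpha_\xi$ and $\alpha_\eta$, and
\begin{equation}\label{two}
Y_\xi=(n-1)\eta-(n-3)\xi,\quad Y_\eta=2\xi,\quad Q=2(n-3)\xi^2+4\xi Y_\xi-2(n-1)\kappa .
\end{equation}

(Ideal hyperbolic case.) Let $\eta=1$, so that $\alpha_\eta=0$. The function $Q=-2(n-3)\xi^2+4(n-1)\xi+2(n-1)$ is positive on an interval $[1,\xi_+)$ and vanishes at $\xi_+$. There $Y_\xi<0$ by \eqref{two}. So $\alpha_\xi\to0$ as $\xi\to\xi_+$ by Lemma \ref{vanish}, and $\alpha_\xi\to0$ as $\xi\to1$ by \eqref{a2}. Hence there are $1<\xi_1<\xi_2<\xi_3<\xi_+$ such that $\alpha_\xi$ is larger at $\xi_2$ than at $\xi_1$ and $\xi_3$. In particular it takes some value twice.

(Hyperbolic case.) By \eqref{a2}, $\alpha_\eta^{2/(n-1)}=(\eta^2-1)H(\xi,\eta)$, where $H$ is smooth and positive near $[\xi_1,\xi_3]\times\{1\}$. By the implicit function theorem, for small $\epsilon>0$ the level set $\alpha_\eta=\epsilon$ contains the graph of a continuous function $\eta_\epsilon>1$ on $[\xi_1,\xi_3]$. These functions tend uniformly to $1$ as $\epsilon\to0$. For small $\epsilon$, the angle $\alpha_\xi$ along the graph is still larger at $\xi_2$ than at both ends, so it takes some value twice.

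(Spherical case.) Put $R=\alpha_\eta/\alpha_\xi$ and $\Psi=(R,\alpha_\xi/\omega)$. We construct two disjoint arcs of spherical simplices whose images under $\Psi$ cross. Let
\[
c=\sqrt{\frac{n-1}{2(n-2)}}<1 .
\]

\smallskip\noindent\textbf{Step 1: small simplices.} The Euclidean simplex with $(\xi,\eta)=(\rho,1)$ exists for $1\le\rho<\rho_n=2(n-1)/(n-3)$, and $R=1$ at $\rho=1$. At an $\eta$-vertex the numbers $x_{kj}$ are $1/(1+\rho)$ and $1/2$. At a $\xi$-vertex the numbers $x_{ij}$ are $1/2$ and $\rho/(1+\rho)$. So $J(x_k)\le J(x_i)$, and \eqref{ratio} gives
\[
R\le\frac1\rho\Big(\frac{1+\rho}{2\rho}\Big)^{n-3}.
\]
Since $\rho_n>2$, the right side at $\rho=\rho_n$ is less than $\frac{n-3}{2(n-1)}(3/4)^{n-3}$. For $n=4$ this number is $1/8<1-\sqrt3/2=1-c$. For $n\ge5$ it decreases with $n$, so it is at most $9/64<1-\sqrt{2/3}\le1-c$.

We can therefore fix $\rho_0\in(1,\rho_n)$ at which $R<1-c$. On $[1,\rho_0]$ the number $\alpha_\xi/\omega$ stays in a compact subset of $(0,1/2)$. So we can fix $0<\beta_0<\beta_1<\pi$ with
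\[
\frac{\beta_0}{2\pi}<\frac{\alpha_\xi}{\omega}<\frac{\beta_1}{2\pi}\qquad\text{on }[1,\rho_0].
\]
Let $\Gamma_1(\rho)$ be the spherical simplex with $(\xi,\eta)=(\rho/\delta,1/\delta)$, where $\delta>0$ is small. By \eqref{a1}, $\Psi\circ\Gamma_1$ tends to the Euclidean values as $\delta\to0$, uniformly on $[1,\rho_0]$.

\smallskip\noindent\textbf{Step 2: large simplices.} For $\beta\in[\beta_0,\beta_1]$ define the spherical simplex $\Gamma_2(\beta)$ by
\[
Q=\delta^2,\qquad Y_\xi=-\sqrt{n-2}\,\delta\cot\beta,\qquad \xi>0 .
\]
By \eqref{two}, these conditions determine $(\xi,\eta)$ continuously. As $\delta\to0$, uniformly in $\beta$,
\[
\xi\to\sqrt{\frac{n-1}{n-3}},\qquad \eta\to\sqrt{\frac{n-3}{n-1}} .
\]
In Theorem \ref{dual} we have $r^*_\xi=\pi-\beta$ and $r^*_\eta\to0$. By \eqref{dualeq}, in the limit the normals of all facets opposite to $\eta$-vertices coincide. The other two normals make the angle $\pi-\beta$ with this common normal. They make an angle $\psi$ with each other, where $\sin(\psi/2)=c\sin\beta$.

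The solid angle of an intersection of half-spaces is a continuous function of the Gram matrix of their unit normals, even where that matrix is singular. To see this, realize the normals as the rows of its square root and use dominated convergence. Two half-spaces whose normals make the angle $\ell$ cut out the fraction $(\pi-\ell)/2\pi$ of the sphere. Three half-spaces with angles $\ell_1,\ell_2,\ell_3$ between their normals cut out the fraction $(2\pi-\ell_1-\ell_2-\ell_3)/4\pi$. Hence, uniformly in $\beta$,
\[
\frac{\alpha_\xi}{\omega}\to\frac{\beta}{2\pi},\qquad
\frac{\alpha_\eta}{\omega}\to\frac{2\beta-\psi}{4\pi},\qquad
R\to1-\frac{\arcsin(c\sin\beta)}{\beta}.
\]
By the convexity of $\arcsin$ on $[0,1]$, we have $0<\arcsin(c\sin\beta)\le c\beta$. So the limit of $R$ lies in $[1-c,1)$.

\smallskip\noindent\textbf{Step 3: the crossing.} Fix a small $\delta$, and consider the map
\[
(\rho,\beta)\mapsto\Psi(\Gamma_1(\rho))-\Psi(\Gamma_2(\beta))\qquad\text{on }[1,\rho_0]\times[\beta_0,\beta_1].
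\]
Its first component is positive for $\rho=1$ and negative for $\rho=\rho_0$. Its second component is positive for $\beta=\beta_0$ and negative for $\beta=\beta_1$. By the Poincar\'e--Miranda theorem, a continuous map with these boundary signs has a zero. At that zero, $\Gamma_1(\rho)$ and $\Gamma_2(\beta)$ have the same solid angles. They are different simplices, because $\eta=1/\delta$ for the first and $\eta<1$ for the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bary}]
Color each vertex of the subdivision by the dimension of the simplex whose barycenter it is. Every $n$-simplex of the subdivision has exactly one vertex of each color $0,\dots,n$. So a conformal simplex defines a sphere packing whose radii depend only on the color. The total solid angle at a vertex of color $j$ is $\alpha_j$ times the number of $n$-simplices at that vertex. The two simplices of Theorem \ref{simplex}(2) thus give different packings with the same curvature.
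\end{proof}

\end{document}
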